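\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\La}{\Lambda}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\bar{\mathfrak{p}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
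\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[The second Chern class formula]{A short proof of the second Chern class
formula in Iwasawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleher, Chinburg, Greenberg, Kakde, Pappas, Sharifi and Taylor expressed the sum
of the second Chern classes of two eigenspaces of an unramified Iwasawa module in
terms of two Katz $p$-adic $L$-functions. We give a short proof of their formula,
and of the exact sequence behind it, for every character of order prime to $p$.
The proof applies $\Hom(-,\La)$ once to the presentation of the module by
decomposition groups. Apart from Rubin's main conjecture, it uses only textbook
Galois cohomology and commutative algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A main conjecture of Iwasawa theory uses a $p$-adic $L$-function to compute the
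divisor, or first Chern class, of a torsion module over an Iwasawa algebra. The
divisor does not see pseudo-null modules, and Greenberg
\cite[Conjecture 3.5]{Greenberg} expects the unramified Iwasawa module over the
compositum of all $\zp$-extensions of a number field to be pseudo-null. For such
a module the natural invariant is the second Chern class $c_2$, which records its
lengths at the primes of height two. Bleher, Chinburg, Greenberg, Kakde, Pappas,
Sharifi and Taylor \cite{BCG} discovered that over an imaginary quadratic field
this invariant is governed by a pair of $p$-adic $L$-functions. Our purpose is to
give a simpler proof of their theorem.

\subsection{Results.}\label{ss:results}

Fix an imaginary quadratic field $E$ and an odd prime $p$ that splits in $E$ as
$\fp\fq$. Fix also a $\overline{\mathbb{Q}}_p^{\times}$-valued character $\psi$
of $\Gal(\overline{E}/E)$ whose order is finite and prime to $p$. Let $K$ be the
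field generated by $\mu_p$, the field cut out by $\psi$, and the
$\zp^2$-extension $\widetilde{E}$ of $E$. Then
$\cG=\Gal(K/E)=\Delta\times\Gamma$, where $\Gamma\cong\zp^2$ and $\Delta$ is
finite of order prime to $p$. Write $\chi\colon\cG\to\zp^{\times}$ for the
cyclotomic character and $\omega$ for its restriction to $\Delta$. The values of
$\psi$ generate a $\zp$-subalgebra $\mathcal{O}_\psi$ of the ring $W$ of Witt
vectors of $\overline{\mathbb{F}}_p$. Put
\[
 \Omega=\zp\ps{\cG},\qquad \La=\zp\ps{\Gamma},\qquad
 R=\mathcal{O}_\psi\ps{\Gamma},\qquad \La_W=W\ps{\Gamma}.
\]
For a finitely generated $\Omega$-module $M$, put
$M^\psi=\mathcal{O}_\psi\otimes_{\zp[\Delta]}M$ and
$M^\psi_W=\La_W\otimes_R M^\psi$. Thus $\Omega^\psi=R$. The symbol $M^\iota(1)$
stands for $M$ with $g\in\cG$ acting as $\chi(g)g^{-1}$, and $M_\fin$ is the
largest finite submodule of $M$.

Let $X$ be the Galois group of the maximal unramified abelian pro-$p$ extension
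of $K$. For $v\in\{\fp,\fq\}$, define $\fX_v$ in the same way but allowing
ramification above $v$. Let $\cL_{v,\psi}\in\La_W$ be the two-variable Katz
$p$-adic $L$-function \cite[Theorem II.4.14]{deShalit}, normalized as in
\cite[\S3.3]{BCG}. The main result of \cite{BCG} is the following; its
terminology is recalled in Section~\ref{s:chern}.

\begin{maintheorem}[{\cite[Theorem 5.2.5]{BCG}}]\label{thm:A}
Assume that $X^\psi$ and $X^{\omega\psi^{-1}}$ are pseudo-null. Then
\[
 c_2\bigl(\La_W/(\cL_{\fp,\psi},\cL_{\fq,\psi})\bigr)
 =c_2\bigl(X_W^\psi\bigr)+c_2\bigl((X_W^{\omega\psi^{-1}})^\iota(1)\bigr).
\]
One obtains a characteristic symbol for this class by placing
$\{\cL_{\fp,\psi},\cL_{\fq,\psi}\}$ at each height one prime of $\La_W$ that
contains $\cL_{\fq,\psi}$, and the trivial element at all other height one
primes.
\end{maintheorem}

We also recover the finer algebraic statement from which Theorem~\ref{thm:A} is
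deduced in \cite{BCG}. Here $c_1$ denotes the characteristic ideal, and
$\alpha(M)=\Ext^2_\La(M,\La)$, with $g\in\cG$ acting through the endomorphism
$g^{-1}$ of $M$.

\begin{maintheorem}[{\cite[Theorem 5.2.1]{BCG}}]\label{thm:B}
Assume that $X^{\omega\psi^{-1}}$ is pseudo-null. Then there is an exact sequence
of $\Omega$-modules
\[
 0\to (X/X_\fin)^\psi\to
 \frac{\Omega^\psi}{c_1(\fX_\fp^\psi)+c_1(\fX_{\fq}^\psi)}
 \to\alpha(X^{\omega\psi^{-1}})(1)\to0 .
\]
The group $X_\fin^\psi$ is cyclic, and it vanishes if $\psi\ne\omega$.
\end{maintheorem}

As in \cite{BCG}, the sequence is canonical once a certain free $R$-module of
rank one has been identified with $R$. No character is excluded. In particular,
$\psi$ may equal $1$ or $\omega$, either globally or on a decomposition group
above $p$.

\subsection{Outline of the proof.}

The module $X^\psi$ lies in an exact sequence
\begin{equation}\label{eq:intro}
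 0\to Z\to D_\fp^\psi\oplus D_{\fq}^\psi\to\fX^\psi\to X^\psi\to0 ,
\end{equation}
where $\fX$ is the Iwasawa module with ramification allowed at both primes above
$p$, and $D_v$ is the sum of the local Galois groups above $v$. Each of
$D_\fp^\psi$, $D_{\fq}^\psi$ and $\fX^\psi$ has rank one. Let $N$ be the image of
the middle map.

Suppose for the moment that neither $\psi$ nor $\omega\psi^{-1}$ is trivial on a
decomposition group above $p$. The $D_v^\psi$ are then free. Inspection at the
primes of height one shows that $Z\subset R^2$ is spanned by a vector $(f,g)$
whose entries are characteristic elements of $\fX_\fp^\psi$ and
$\fX_{\fq}^\psi$. So $\Ext^1_R(N,R)=R/(f,g)$, and applying $\Hom_R(-,R)$ to
$0\to N\to\fX^\psi\to X^\psi\to0$ gives
\[
 0\to\Ext^1_R(\fX^\psi,R)\to R/(f,g)\to\Ext^2_R(X^\psi,R)\to0 .
\]
The first term is a Galois cohomology group of degree two, which the
Poitou--Tate sequence identifies with $(X^{\omega\psi^{-1}})^\iota(1)$. The last
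term has the same second Chern class as $X^\psi$. Rubin's theorem turns $f$ and
$g$ into $L$-functions, and the formula follows.

For general $\psi$, the modules $\Ext^1_R(\fX^\psi,R)$ and $\Ext^1_R(N,R)$ both
map to $\Ext^1_R(D_\fp^\psi\oplus D_{\fq}^\psi,R)$, and we replace them by the
kernels of these maps. The local terms then drop out of the calculation.

\subsection{Earlier proofs.}

The proof in \cite{BCG} also starts from \eqref{eq:intro}, but compares it with
its double dual. This requires the cokernels of $\fX\to\fX^{**}$ and
$D_v\to D_v^{**}$, and the map between them. These are found from the spectral
sequences of Jannsen \cite{JannsenSS} and Nekov\'a\v{r} \cite{Nekovar}, their
local versions, and a local--global compatibility in the derived category. One
then computes the $\Ext$-groups of the local terms, and removes a copy of $\zp$
using Grothendieck duality and Leopoldt's conjecture for abelian extensions of
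$E$. Double duals and Nekov\'a\v{r}'s duality also underlie the extension to CM
fields in \cite{Exterior} and the work of Lei and Palvannan \cite{LP} on elliptic
curves. Kataoka \cite{KataokaCM,KataokaEC} recast the theory in terms of
determinants of perfect complexes. His version of Theorem~\ref{thm:B} permits $p$
to divide $|\Delta|$, a case that we do not treat, and its proof again passes
through double duals and duality for complexes \cite[\S1.3]{KataokaCM}.

Our contribution is the observation that a single dualization suffices
(Proposition~\ref{prop:dual}), so that the machinery just listed can be omitted.
The other ingredients are known, and we include their short proofs. The sequence
of Lemma~\ref{lem:Y} is due to Jannsen and McCallum (see
\cite[Theorem 4.1.2]{BCG}). We derive it from the module $Y$ studied by Nguyen
Quang Do \cite{NQD} and Jannsen \cite{Jannsen}; see also \cite[\S5.6]{NSW}.
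The relation between $\Ext^1$ of $\fX$ and the reflected unramified module in
Proposition~\ref{prop:ext} goes back to the same works, and
\cite[Theorem 1.3]{KataokaEC} is an analogue for elliptic curves. The use of the
freeness of reflexive modules of rank one is taken from \cite{BCG}, and the two
lemmas of Section~\ref{s:chern} correspond to Propositions A.11 and 2.5.1 there.

\subsection{Organization of the paper.}

Section~\ref{s:chern} treats Chern classes and symbols. Section~\ref{s:modules}
states the results that we quote and computes the $\Ext$-groups of $\fX$ and
$D_v$. In Section~\ref{s:reflection} we dualize \eqref{eq:intro} and prove
Theorem~\ref{thm:A}. The final subsection is needed only for
Theorem~\ref{thm:B}.

\section{Chern classes and Steinberg symbols}\label{s:chern}

\subsection{Chern classes}

Let $A$ be a regular local ring, hence a unique factorization domain, with
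fraction field $Q$. For a finitely generated $A$-module $M$, write
$M^*=\Hom_A(M,A)$ and $\rE^i(M)=\Ext^i_A(M,A)$, with their usual $A$-module
structures. These functors commute with localization and, more generally, with
flat base change.

If $M$ is torsion, $c_1(M)$ is the principal ideal whose valuation at each height
one prime $P$ is $\length M_P$. The module $M$ is pseudo-null if $M_P=0$ for all
$P$ of height at most one. In that case its annihilator is $A$ or contains a
regular sequence of length two, so $\rE^1(M)=0$, and one defines
\[
 c_2(M)=\sum_{\operatorname{ht}y=2}\length_{A_y}(M_y)\cdot y .
\]
This class is additive in short exact sequences.

\begin{lemma}\label{lem:adjoint}
If $M$ is pseudo-null, then so is $\rE^2(M)$, and $c_2(\rE^2(M))=c_2(M)$.
\end{lemma}

\begin{proof}
The support of $\rE^2(M)$ lies in that of $M$. Localize at a prime of height two,
with residue field $\kappa$. The Koszul complex gives $\rE^2(\kappa)\cong\kappa$
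and $\rE^i(\kappa)=0$ for $i\ne2$. Hence $\rE^2$ is exact on modules of finite
length and preserves their length.
\end{proof}

\subsection{Characteristic symbols}

For a height one prime $P$ with valuation $v_P$, the tame symbol $\partial_P$ on
$\mathrm{K}_2(Q)$ is given by
\[
 \partial_P\{f,g\}=(-1)^{v_P(f)v_P(g)}f^{v_P(g)}g^{-v_P(f)}\bmod P .
\]
Let $\operatorname{div}_P$ be the homomorphism on the multiplicative group of the
residue field at $P$ that sends the class of $f\in A\smallsetminus P$ to
$c_2(A/(P,f))$. A \emph{characteristic symbol} for a codimension two cycle $c$ is
a family $(a_P)\in\bigoplus_P\mathrm{K}_2(Q)$ such that
$\sum_P\operatorname{div}_P(\partial_Pa_P)=c$.

\begin{lemma}\label{lem:symbol}
Let $f,g\in A$ be nonzero and coprime. Put $a_P=\{f,g\}$ if $g\in P$, and $a_P=1$
otherwise. Then $(a_P)$ is a characteristic symbol for $c_2(A/(f,g))$.
\end{lemma}

\begin{proof}
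If $g\in P$ then $v_P(f)=0$, so
\[
 \sum_P\operatorname{div}_P(\partial_Pa_P)=\sum_{P\ni g}v_P(g)\,c_2(A/(P,f)).
\]
For a factorization $g=g_1g_2$, multiplication by $g_2$ is injective on $A/(f)$
and gives an exact sequence $0\to A/(f,g_1)\to A/(f,g)\to A/(f,g_2)\to0$. By
induction on the number of prime factors of $g$, the sum is $c_2(A/(f,g))$.
\end{proof}

\section{Iwasawa modules and Galois cohomology}\label{s:modules}

\subsection{The setup}\label{ss:setup}

We keep the notation of \S\ref{ss:results}. The ring $R$ is regular local of
dimension three; let $\fm$ be its maximal ideal and $k$ its residue field. Define
characters $\rho,\rho'\colon\cG\to R^\times$ by
\[
 \rho(\delta\gamma)=\psi(\delta)\gamma\quad(\delta\in\Delta,\ \gamma\in\Gamma),
 \qquad \rho'=\chi\rho^{-1}.
\]
From now on $\theta$ denotes either of them, and $\theta'=\chi\theta^{-1}$ is the
other. The induced maps $\Omega\to R$ differ by the automorphism
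$g\mapsto\chi(g)g^{-1}$ of $\Omega$, and each identifies $R$ with a direct factor
of $\Omega$. So the functor $M\mapsto M^\theta=R\otimes_{\Omega,\theta}M$ is
exact. Regarding $R$-modules as $\Omega$-modules through $\rho$, we have
\begin{equation}\label{eq:dictionary}
 M^\rho=M^\psi,\qquad M^{\rho'}=(M^{\omega\psi^{-1}})^\iota(1),\qquad
 \rE^2(M^{\rho'})=\alpha(M^{\omega\psi^{-1}})(1).
\end{equation}
The last identification uses the isomorphism $R\cong\Hom_\La(R,\La)$ given by the
trace.

Let $S$ consist of $\fp$, $\fq$, the infinite place, and the primes at which
$\psi$ ramifies. Let $E_S\supset K$ be the maximal extension of $E$ unramified
outside $S$, and put $G=\Gal(E_S/E)$. For finite $v\in S$, let $G_v$ be the
absolute Galois group of $E_v$, with a chosen map to $G$. We give Pontryagin
duals $M^\vee$ the module structure $(r\phi)(m)=\phi(rm)$, and set
\[
 \fX=\rH^1(E_S/K,\qp/\zp)^\vee,\qquad D_v=\rH^1(K\otimes_EE_v,\qp/\zp)^\vee .
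\]
The second cohomology group is the direct limit of the semilocal groups over the
number fields in $K$. Thus $\fX$ is the Galois group of the maximal abelian
pro-$p$ extension of $K$ in $E_S$, and the image of $D_v\to\fX$ is topologically
generated by the decomposition groups above $v$. The group $\cG$ acts on $\fX$
and $D_v$ by conjugation.

By class field theory, the map
$\mathcal{O}_{E_\fp}^\times\times\mathcal{O}_{E_{\fq}}^\times\to
\Gal(\widetilde{E}/E)$ has finite kernel and cokernel, so the inertia group at
$\fp$ has rank one. If $\pi$ generates a positive power of $\fp$, then
$\pi\in E_\fp^\times$ has the same image as the element $\pi^{-1}$ of infinite
order in $\mathcal{O}_{E_{\fq}}^\times$. So the decomposition group at $\fp$ has
rank two, and likewise at $\fq$. Consequently every completion of $K$ above $p$
contains the unramified $\zp$-extension of $E_v$. The same holds at the other
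finite places, because $\mu_{p^\infty}\subset K$. Therefore \emph{decomposition
and inertia groups in $\fX$ coincide}.

For an $R$-module $M$, let $M(\theta)$ be $M$ with $G$ acting through $\theta$.
If $v\in S$ is finite and prime to $p$, then $\theta$ restricts to a nontrivial
character on the prime-to-$p$ part of the inertia group, which is normal in
$G_v$. Hence
\begin{equation}\label{eq:tame}
 \rH^i(G_v,M(\theta))=0\qquad(v\in S,\ v\nmid p\infty,\ i\ge0)
\end{equation}
for every discrete $R$-module $M$. The $G$-module $R^\vee(\theta)$ is a direct
factor of the coinduced module $\Omega^\vee$, so Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
 \rH^1(G,R^\vee(\theta))^\vee=\fX^\theta,\qquad
 \rH^1(G_v,R^\vee(\theta))^\vee=D_v^\theta .
\end{equation}
In particular $D_v^\theta=0$ for $v\nmid p$. It follows that the natural map
$j\colon D_\fp^\theta\oplus D_{\fq}^\theta\to\fX^\theta$ satisfies
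\begin{equation}\label{eq:cokernels}
 \coker j=X^\theta,\qquad \fX^\theta/j(D_\fp^\theta)=\fX_{\fq}^\theta,\qquad
 \fX^\theta/j(D_{\fq}^\theta)=\fX_\fp^\theta .
\end{equation}

In what follows, $H$ is one of the groups $G$, $G_\fp$, $G_{\fq}$. Let $I_H$ be
the ideal of $R$ generated by the $\theta(h)-1$ with $h\in H$, and define $I'_H$
in the same way from $\theta'$. The image of $H$ in $\cG$ is
$\Delta_H\times\Gamma_H$, with $\Gamma_H$ open in $\Gamma$. If $\theta$ is
nontrivial on $\Delta_H$, then $I_H=R$. Otherwise $I_H$ has two generators and
$R/I_H\cong\mathcal{O}_\psi[\Gamma/\Gamma_H]$ has dimension one, so the
generators form a regular sequence. In both cases $R/I_H$ is pseudo-null and, by
the Koszul complex,
\begin{equation}\label{eq:koszul}
 I_H^*=R,\qquad \rE^1(I_H)\cong R/I_H,\qquad \rE^i(I_H)=0\quad(i\ge2),
\end{equation}
where $I_H^*$ is generated by the inclusion of $I_H$ in $R$.

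\subsection{The two-variable main conjecture}

The $L$-functions enter only through the following theorem, which is quoted in
the same form in \cite{BCG}. See \cite[Theorem 5.3]{Rubin1} for the first
assertion, and \cite[Theorem 2(i)]{Rubin2} with
\cite[Corollary III.1.11]{deShalit} for the second.

\begin{theorem}[Rubin]\label{thm:rubin}
For $v\in\{\fp,\fq\}$, the $\La$-module $\fX_v$ is finitely generated and
torsion, and $\cL_{v,\psi}$ generates $c_1(\fX_v^\psi)\La_W$.
\end{theorem}

\subsection{Facts from Galois cohomology}

We use three standard results. The numbers in brackets refer to \cite{NSW}.

\begin{enumerate}
\item[(C1)] The group $H$ has $p$-cohomological dimension at most two, and its
cohomology with coefficients in a finite $p$-primary module is finite. The
numbers $h^i=\dim_k\rH^i(H,k(\theta))$ satisfy $h^0-h^1+h^2=-1$. This is Tate's
Euler characteristic formula, both for $\qp$ and for a field whose only infinite
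place is complex [7.1.8, 7.3.1, 8.3.18, 8.3.20, 8.7.4].

\item[(C2)] The groups $\rH^2(E_S/K,\qp/\zp)$ and $\rH^2(K\otimes_EE_v,\qp/\zp)$
vanish, since $K$ is a union of cyclotomic $\zp$-extensions of number fields
[10.3.22, 10.3.25, 7.1.8]. By Shapiro's lemma, $\rH^2(H,R^\vee(\theta))=0$.

\item[(C3)] Local Tate duality [7.2.6] gives
$\rH^1(G_v,R(\theta))=D_v^{\theta'}$ and $\rH^2(G_v,R(\theta))=R/I'_{G_v}$ for
$v\mid p$. The Poitou--Tate sequence [8.6.10] is exact:
\begin{multline*}
 \rH^1(G,R(\theta))\to D_\fp^{\theta'}\oplus D_{\fq}^{\theta'}
 \xrightarrow{\,j\,}\fX^{\theta'}\\
 \to\rH^2(G,R(\theta))\to\bigoplus_{v\mid p}\rH^2(G_v,R(\theta))\to R/I'_G\to0 .
\end{multline*}
\end{enumerate}

To obtain (C3), apply the quoted theorems to the finite modules
$(R/\fm^n)(\theta)$ and pass to the inverse limit, which is exact by the
finiteness in (C1). The Tate dual of $R(\theta)$ is $R^\vee(\theta')$, so the
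terms are as stated by \eqref{eq:tame} and \eqref{eq:shapiro}. By
\eqref{eq:cokernels}, the end of the sequence reads
\begin{equation}\label{eq:PT}
 0\to X^{\theta'}\to\rH^2(G,R(\theta))\to
 \bigoplus_{v\mid p}\rH^2(G_v,R(\theta))\to R/I'_G\to0 .
\end{equation}

\subsection{Lemmas on Ext-groups}

One argument handles the global module and the two local ones.

\begin{lemma}\label{lem:Y}
Let $M$ be $\fX^\theta$ if $H=G$, and $D_v^\theta$ if $H=G_v$ with $v\mid p$.
Then $M$ is finitely generated of rank one, $\rE^2(M)=0$, and there is an exact
sequence
\[
 0\to\rH^1(H,R(\theta))\to M^*\to R/I_H\to\rH^2(H,R(\theta))\to\rE^1(M)\to0 .
\]
The maps to $M^*$ and to $\rE^1(M)$ commute with restriction from $G$ to $G_v$.
\end{lemma}

\begin{proof}
Let $C_\bullet$ be the bar complex. That is, $C_n=R\ps{H^n}$ is the free compact
$R$-module on the profinite set $H^n$, and for each compact or discrete
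$R$-module $B$, the continuous homomorphisms $C_\bullet\to B$ form the complex of
continuous inhomogeneous cochains of $H$ in $B(\theta)$. The map $C_1\to C_0=R$
sends $[h]$ to $\theta(h)-1$ and has image $I_H$.

Taking $B=R^\vee$ gives $\rH_i(C_\bullet)=\rH^i(H,R^\vee(\theta))^\vee$. This is
$M$ for $i=1$ by \eqref{eq:shapiro}, and it is zero for $i\ge2$ by (C1) and (C2).
So $Y=\coker(C_2\to C_1)$ lies in an exact sequence
\begin{equation}\label{eq:Y}
 0\to M\to Y\to I_H\to0,
\end{equation}
and $\cdots\to C_2\to C_1$ is a projective resolution of $Y$ by compact modules.
Writing $\mathrm{Z}^1$ for the module of continuous cocycles, we obtain
\begin{equation}\label{eq:extY}
 \Hom_R(Y,B)=\mathrm{Z}^1(H,B(\theta)),\qquad
 \Ext^i_R(Y,B)=\rH^{i+1}(H,B(\theta))\quad(i\ge1).
\end{equation}
For $B=k$ the first group is finite, so $Y$ is finitely generated by the
topological Nakayama lemma. The continuous $\Hom$ and $\Ext$ groups in
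\eqref{eq:extY} are therefore the ordinary ones. Computing them with a finite
free resolution and using (C1), we find
\[
 \rank Y=\sum_i(-1)^i\dim_k\Ext^i_R(Y,k)=(1-h^0+h^1)-h^2=2 .
\]
Thus $M$ has rank one.

Now apply $\Hom_R(-,R)$ to \eqref{eq:Y}. The image of $I_H^*$ in
$Y^*=\mathrm{Z}^1(H,R(\theta))$ consists of the coboundaries, and
$\rE^2(Y)=\rH^3(H,R(\theta))=0$. By \eqref{eq:koszul} and \eqref{eq:extY}, the
long exact sequence gives the stated sequence and $\rE^2(M)=0$. The last
assertion holds because $C_\bullet$ is functorial in $H$.
\end{proof}

\begin{proposition}\label{prop:ext}
For $v\mid p$, the module $\rE^1(D_v^\theta)$ is pseudo-null. There is an exact
sequence
\[
 R/I_G\to X^{\theta'}\to\rE^1(\fX^\theta)\xrightarrow{\rE^1(j)}
 \rE^1(D_\fp^\theta\oplus D_{\fq}^\theta)\to R/I'_G\to0 .
\]
\end{proposition}

\begin{proof}
Since $E_v=\qp$ and $p$ is odd, the character $\chi=\theta\theta'$ is nontrivial
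modulo $\fm$ on $G_v$. So one of $R/I_{G_v}$ and
$\rH^2(G_v,R(\theta))=R/I'_{G_v}$ is zero. By Lemma~\ref{lem:Y}, the map
$\rH^2(G_v,R(\theta))\to\rE^1(D_v^\theta)$ is then an isomorphism, and its source
is pseudo-null.

By the same lemma, $\rE^1(\fX^\theta)$ is the quotient of $\rH^2(G,R(\theta))$ by
the image of $R/I_G$, and the restriction map in \eqref{eq:PT} factors through
this quotient as $\rE^1(j)$. So the image of $R/I_G$ lies in $X^{\theta'}$, and
the sequence follows from \eqref{eq:PT}.
\end{proof}

The two outer terms are zero unless $\psi\in\{1,\omega\}$. For those two
characters we need one more observation.

\begin{lemma}\label{lem:trivial}
Suppose that $I_G\ne R$. Then $R/I_G=\zp$, and the localization of $X^{\theta'}$
at the prime $I_G$ is zero.
\end{lemma}

\begin{proof}
The character $\theta$ is trivial on $\Delta$, so $R/I_G=\mathcal{O}_\psi=\zp$.
Take $H=G$ in \eqref{eq:extY}. Then $\Hom_R(Y,R/I_G)=\Hom(G,\zp)$, which has
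$\zp$-rank two because $E$ is imaginary quadratic. By Nakayama's lemma, the
localization of $Y$ at $I_G$ is generated by two elements. It has rank two, so it
is free. Hence $\rE^1(Y)=\rH^2(G,R(\theta))$ vanishes at $I_G$, and this module
contains $X^{\theta'}$ by \eqref{eq:PT}.
\end{proof}

\section{The reflection theorem}\label{s:reflection}

\subsection{Dualizing a four-term sequence}

\begin{proposition}\label{prop:dual}
Let $A$ be a regular local ring, and let
\[
 0\to Z\to D_1\oplus D_2\xrightarrow{\,j\,}M\to V\to0
\]
be an exact sequence of finitely generated $A$-modules. Assume that
\begin{itemize}
\item[(i)] $D_1$, $D_2$ and $M$ have rank one, and each $M/j(D_i)$ is torsion,
with characteristic ideal $(f_i)$;
\item[(ii)] $V$, $\rE^1(D_1)$ and $\rE^1(D_2)$ are pseudo-null, and $\rE^2(M)=0$.
\end{itemize}
Then there is an exact sequence
\[
 0\to\ker\rE^1(j)\to A/(f_1,f_2)\to\rE^2(V)\to\coker\rE^1(j).
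\]
\end{proposition}

\begin{proof}
Let $N$ be the image of $j$. As $\rE^1(V)=0$ and $\rE^2(M)=0$, the two short
exact sequences that meet at $N$ give exact sequences
\begin{gather*}
 0\to\rE^1(M)\xrightarrow{\,a\,}\rE^1(N)\to\rE^2(V)\to0,\\
 D_1^*\oplus D_2^*\to Z^*\to\rE^1(N)\xrightarrow{\,b\,}\rE^1(D_1\oplus D_2),
\end{gather*}
with $ba=\rE^1(j)$. The kernel--cokernel sequence of this composite is
\[
 0\to\ker(ba)\to\ker b\to\coker a\to\coker(ba).
\]
It remains to identify $\ker b=\coker(D_1^*\oplus D_2^*\to Z^*)$ with
$A/(f_1,f_2)$.

The dual of a finitely generated module of rank one is free. Indeed, modulo
torsion such a module is isomorphic to an ideal $J$ whose elements have no common
prime factor, and then $J^*=\{q\in Q:qJ\subset A\}=A$. This applies to $D_1$,
$D_2$ and $Z$. So the image of $D_1^*$ in $Z^*\cong A$ is a principal ideal, and
we may compute it at each height one prime $P$.

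After localization at $P$, we have $V=0$ and $\rE^1(D_i)=0$, so each $D_i$ is
free of rank one. By (i), $j$ is then injective on $D_2$. Projection to $D_1$
therefore gives an exact sequence
\[
 0\to Z_P\to(D_1)_P\to(M/j(D_2))_P\to0 .
\]
It identifies $Z_P$ with $f_2(D_1)_P$. Hence the image of $D_1^*$ is $f_2Z^*$.
By symmetry, the image of $D_2^*$ is $f_1Z^*$.
\end{proof}

The only choice made in this construction is that of a generator of $Z^*$.

\subsection{The second Chern class formula}

\begin{theorem}\label{thm:sequence}
If $X^\theta$ is pseudo-null, there is an exact sequence of $R$-modules
\[
 R/I_G\to X^{\theta'}\to
 \frac{R}{c_1(\fX_\fp^\theta)+c_1(\fX_{\fq}^\theta)}\to\rE^2(X^\theta)\to0
\]
in which the image of the first map is a finite cyclic group.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:dual} to
$j\colon D_\fp^\theta\oplus D_{\fq}^\theta\to\fX^\theta$. Its hypotheses hold by
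\eqref{eq:cokernels}, Theorem~\ref{thm:rubin}, Lemma~\ref{lem:Y} and
Proposition~\ref{prop:ext}. The last of these also gives the kernel and cokernel
of $\rE^1(j)$, and we obtain an exact sequence
\[
 R/I_G\to X^{\theta'}\to
 \frac{R}{c_1(\fX_\fp^\theta)+c_1(\fX_{\fq}^\theta)}\to\rE^2(X^\theta)\to R/I'_G .
\]
If $I_G\ne R$, Lemma~\ref{lem:trivial} shows that $R/I_G=\zp$ does not embed in
$X^{\theta'}$, so its image is finite and cyclic. If $I'_G\ne R$, the same lemma
for $\theta'$ shows that $X^\theta$, and hence $\rE^2(X^\theta)$, vanishes at the
prime $I'_G$. Since $R/I'_G$ is a domain, the last map is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\theta=\rho$ in Theorem~\ref{thm:sequence} and extend scalars along the
flat local homomorphism $R\to\La_W$. This preserves pseudo-nullity. By
\eqref{eq:dictionary} and Theorem~\ref{thm:rubin}, we get an exact sequence
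\[
 (X_W^{\omega\psi^{-1}})^\iota(1)\to\La_W/(\cL_{\fp,\psi},\cL_{\fq,\psi})
 \to\Ext^2_{\La_W}(X_W^\psi,\La_W)\to0 .
\]
The kernel of the first map is supported at the maximal ideal $\fm\La_W$, which
has height three, so it does not contribute to $c_2$. The outer terms are
pseudo-null, and hence so is the middle one. The formula now follows from the
additivity of $c_2$ and Lemma~\ref{lem:adjoint}. The two $L$-functions are
nonzero by Theorem~\ref{thm:rubin}, and they are coprime because the middle term
is pseudo-null. Lemma~\ref{lem:symbol} gives the characteristic symbol.
\end{proof}

\subsection{The exact sequence}

Theorem~\ref{thm:B} is the case $\theta=\rho'$ of Theorem~\ref{thm:sequence},
except that its middle term is written in terms of $\rho$. The two agree by the
algebraic counterpart of the functional equation of the Katz $L$-functions. This
is well known, and it follows quickly from Section~\ref{s:modules}.

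\begin{lemma}\label{lem:FE}
For both choices of $\theta$, we have
$c_1(\fX_{\fq}^\theta)=c_1(\fX_\fp^{\theta'})$.
\end{lemma}

\begin{proof}
Localize everything at a height one prime, so that all $R/I_H$ and $R/I'_H$
vanish. By Proposition~\ref{prop:ext}, $D_\fp^\theta$ becomes free and
$\rE^1(\fX^\theta)\cong X^{\theta'}$. The map $D_\fp^\theta\to\fX^\theta$ between
modules of rank one has torsion cokernel $\fX_{\fq}^\theta$, so it is injective.
Dualizing it gives the first of the exact sequences
\begin{gather*}
 (\fX^\theta)^*\to(D_\fp^\theta)^*\to\rE^1(\fX_{\fq}^\theta)\to X^{\theta'}\to0,\\
 \rH^1(G,R(\theta))\to\rH^1(G_\fp,R(\theta))\to\fX_\fp^{\theta'}\to
 X^{\theta'}\to0 .
\end{gather*}
The second comes from (C3) on dividing by $D_{\fq}^{\theta'}$.
Lemma~\ref{lem:Y} identifies the two leftmost arrows, so
$\rE^1(\fX_{\fq}^\theta)$ and $\fX_\fp^{\theta'}$ have the same length. Over a
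discrete valuation ring, $\rE^1$ preserves the length of a finitely generated
torsion module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\theta=\rho'$, and put $J=c_1(\fX_\fp^\psi)+c_1(\fX_{\fq}^\psi)$. By
Theorem~\ref{thm:sequence}, Lemma~\ref{lem:FE} and \eqref{eq:dictionary}, there
is an exact sequence
\[
 0\to C\to X^\psi\to R/J\to\alpha(X^{\omega\psi^{-1}})(1)\to0,
\]
where $C$ is a finite cyclic quotient of $R/I_G$. Since $\theta$ restricts to
$\omega\psi^{-1}$ on $\Delta$, we have $C=0$ unless $\psi=\omega$.

It remains to see that $C=X^\psi_\fin$. Dividing the two generators of $J$ by
their greatest common divisor shows that $J$ is isomorphic to $R$ or to an ideal
generated by a regular sequence of length two. So $R/J$ has projective dimension
at most two. As $\dim R=3$, the Auslander--Buchsbaum formula shows that $R/J$ has
no nonzero finite submodule. Hence $X^\psi_\fin$ maps to zero in $R/J$ and equals
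$C$.
\end{proof}

\end{document}
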